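\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HC}{H^{\mathrm{CPIT}}}

\title{Minimal stochastic interpretations of the simplifying assumption in vine copulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kurz and Spanhel showed that the simplifying assumption for a $d$-dimensional vine copula is equivalent to $(d-1)(d-2)/2$ independence hypotheses on partial probability integral transforms. We prove that $\lfloor (d-1)/2\rfloor$ of these hypotheses suffice, for every regular vine and every absolutely continuous copula, and that no smaller number does. Their mutual informations add up to the Kullback--Leibler divergence between the copula and its partial vine copula. We then determine all relations between the hypotheses: the attainable vectors of mutual informations, the attainable patterns of violations, and every implication. The sets of hypotheses that characterize the assumption are classified both for arbitrary and for positive densities, and the two answers differ. For known transforms, the reduction gives a consistent test of the whole vine with an exact chi-square null distribution.
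\end{abstract}

\tableofcontents

\section{Introduction}

A vine copula \cite{Joe96,BC01,BC02,Aas09} builds a multivariate distribution from bivariate conditional copulas. Most applications require that these do not change with the values of their conditioning variables. This is the simplifying assumption \cite{HAF10}, whose scope is studied in \cite{MFT21} and reviewed in \cite{Nag25}. Tests for one conditional copula are given in \cite{ACY13,GOV17,DF17}. Kurz and Spanhel \cite{KS22} treat a whole vine. Their Theorem~1 expresses the assumption through one independence hypothesis for each of the $(d-1)(d-2)/2$ edges above the first tree. The hypotheses involve the partial probability integral transforms of \cite{SK19}, which are compositions of bivariate functions. The testing procedure of \cite{KS22} runs through all of these edges with a Bonferroni correction. The measure of non-simplifyingness for vines in \cite{Der25} also has one term for each of them. To our knowledge, the redundancy of the hypotheses has not been studied.

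We show that Theorem~1 of \cite{KS22} remains true if only $\lfloor(d-1)/2\rfloor$ nested edges are kept, and that this number is optimal. In dimension twelve, 5 hypotheses replace 55. The reduction is specific to partial transforms: with conditional probability integral transforms, no edge can be omitted. We go on to describe the joint behavior of all the hypotheses. It is governed by one monotone function on the vine, and every monotone function that vanishes up to the first tree occurs. As a result, the question of whether some hypotheses imply another one becomes a reachability problem. These results need no condition beyond absolute continuity, which is the setting of \cite{KS22}.

Several ingredients come from elsewhere. The chain rule for the Kullback--Leibler divergence has been applied to vines in \cite{KKC18,SK19}. Our main construction adapts the secret sharing scheme of Ito, Saito and Nishizeki \cite{ISN87}, and Theorem~\ref{th:cone} is an analogue of the result of Farr\`as et al.\ \cite{FHKP} that every access function belongs to some secret sharing scheme. Here the shares must in addition be arranged so that the reference distribution is simplified and is the partial vine copula of the constructed one. For positive densities we use the argument behind the intersection property of conditional independence \cite{Lau96}.

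Section~\ref{sec:min} introduces the partial vine copula and states the minimal interpretation. Section~\ref{sec:all} determines all relations between the hypotheses. A test is derived in Section~\ref{sec:test}, and Section~\ref{sec:con} concludes. The proofs are collected in the Appendix.

We fix $d\ge3$ and write $[d]=\{1,\dots,d\}$. Copulas are identified with their probability measures and are always absolutely continuous. If $U\sim P$ and $v\subseteq[d]$, then $U_v$ is the corresponding subvector, $P_v$ its law and $p_v$ its density. Independence is denoted by $\perp$, Lebesgue measure by $\lambda$, and the total variation norm by $\|\cdot\|$. We omit the braces around singletons.

\section{The partial vine copula and a minimal stochastic interpretation}\label{sec:min}

Fix an arbitrary regular vine (R-vine) on $[d]$, see \cite{BC02}. We identify an edge $e$ with its complete union. Thus $e=\{a_e,b_e\}\cup D_e$, where $a_e,b_e$ are the conditioned variables and $D_e$ is the conditioning set, and an edge of tree $j$ has $j+1$ elements. Let $\cE_2$ be the set of edges with at least three elements. The edges, the singletons and the empty set are called \emph{vine sets}, and $\cN$ denotes their collection. We use two standard properties of R-vines \cite{BC02,TTT23}.
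\begin{itemize}
\item[(V1)] For every edge $e$, the sets $e\setminus a_e$, $e\setminus b_e$ and $D_e$ are vine sets. If $e\in\cE_2$, then $a_e$ is a conditioned variable of $e\setminus b_e$, and $b_e$ is one of $e\setminus a_e$.
\item[(V2)] A vine set that is properly contained in an edge $e$ is contained in $e\setminus a_e$ or in $e\setminus b_e$.
\end{itemize}
When the edge is clear, we write $a,b,D$ for $a_e,b_e,D_e$.

\begin{definition}[Simplified vine copula -- Joe \cite{Joe96}, Aas et al.\ \cite{Aas09}]
Assign to each edge $e$ a bivariate copula $C_e$. Let $c_e$ be a version of its density that integrates to one along every horizontal and vertical line. Put $G_{x|\emptyset}(u)=u_x$, and define recursively $y_e=(G_{a|D},G_{b|D})$ and
\[
G_{a|D\cup b}=\int_0^{G_{a|D}}c_e(s,G_{b|D})\,ds,\qquad
G_{b|D\cup a}=\int_0^{G_{b|D}}c_e(G_{a|D},t)\,dt .
\]
The simplified vine copula with pair-copulas $C_e$ is the copula $Q$ with density $\prod_e c_e(y_e)$.
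\end{definition}

Recall the basic properties of this construction \cite{BC01}. For $v\in\cN$ we have $q_v=\prod_{e\subseteq v}c_e(y_e)$. For $x\in\{a,b\}$, the function $G_{x|D}$ is the conditional distribution function of $U_x$ given $U_D$ under $Q$. It has a density $g_{x|D}$, and
\begin{equation}\label{eq:fact}
q_{D\cup x}=q_D\,g_{x|D},\qquad q_e=q_D\,g_{a|D}\,g_{b|D}\,c_e(y_e).
\end{equation}

\begin{definition}[Partial vine copula -- Spanhel and Kurz \cite{SK19}]
Let $U\sim P$. Proceeding tree by tree, take for $C_e$ the law of $Y_e:=y_e(U)$. The two components of $Y_e$ are the \emph{partial probability integral transforms} (PPITs) of the edge $e$. The resulting simplified vine copula $Q$ is the \emph{partial vine copula} (PVC) of $P$.
\end{definition}

The \emph{conditional probability integral transform} (CPIT) $U_{x|D}$ is obtained instead by evaluating the true conditional distribution function of $U_x$ given $U_D$ at $U$. The copula $P$ satisfies the simplifying assumption, or is \emph{simplified}, if for every $e\in\cE_2$ the conditional copula of $(U_a,U_b)$ given $U_D$ is almost surely constant. For $e\in\cE_2$ consider the hypotheses
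\[
H_e:\ Y_e\perp U_{D_e},\qquad\qquad \HC_e:\ (U_{a_e|D_e},U_{b_e|D_e})\perp U_{D_e}.
\]

\begin{proposition}[Kurz and Spanhel {\cite[Theorem 1]{KS22}}]\label{prop:KS}
A copula is simplified if and only if $\HC_e$ holds for all $e\in\cE_2$, and if and only if $H_e$ holds for all $e\in\cE_2$.
\end{proposition}

We measure the violation of $H_e$ by the mutual information $I_e\in[0,\infty]$ of $Y_e$ and $U_{D_e}$, so that $H_e$ means $I_e=0$. The \emph{divergence profile} of $P$ is the function
\[
K(v)=\KL(P_v\,\|\,Q_v),\qquad v\in\cN,
\]
where $Q$ is the PVC of $P$ and $K(\emptyset)=0$. The next lemma links the two notions. Part (ii) is related to Lemma~3.1 of \cite{SK19}, which treats a single PPIT.

\begin{lemma}\label{lem:ratio}
For every copula $P$ the following statements hold.
\begin{enumerate}
\item The PVC $Q$ is well defined and $P\ll Q$. The ratios $r_v=dP_v/dQ_v$, $v\in\cN$, satisfy $r_v=1$ for $|v|\le2$ and $r_w=\E_Q[r_v\mid U_w]$ for $w\subseteq v$.
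\item For $e\in\cE_2$, the hypothesis $H_e$ holds if and only if $r_e=r_{D_e}$ $Q$-almost surely.
\item For $e\in\cE_2$, we have $K(e)=I_e+K(D_e)$.
\end{enumerate}
\end{lemma}

By (V1), a conditioning set is itself a vine set, so part (iii) can be iterated.

\begin{definition}[Central chain]
Let $m=\lfloor(d-1)/2\rfloor$. The central chain consists of the edges $e_1=[d]$ and $e_{k+1}=D_{e_k}$, $k=1,\dots,m-1$.
\end{definition}

These edges belong to $\cE_2$, and $D_{e_m}$ has one or two elements. In a D-vine, $e_k=\{k,\dots,d+1-k\}$.

\begin{theorem}[Minimal stochastic interpretation of the simplifying assumption]\label{th:min}
Let $d\ge3$ and fix any R-vine.
\begin{enumerate}
\item Every copula $P$ with PVC $Q$ satisfies
\begin{equation}\label{eq:KL}
\KL(P\,\|\,Q)=\sum_{k=1}^m I_{e_k}.
\end{equation}
Moreover, $P$ is simplified if and only if $P=Q$, and if and only if $H_{e_1},\dots,H_{e_m}$ hold.
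\item If $\cF\subseteq\cE_2$ has fewer than $m$ edges, then some non-simplified copula satisfies $H_f$ and $\HC_f$ for all $f\in\cF$. If $d$ is even and $\cF$ has $m$ edges but is not the central chain, then some non-simplified copula satisfies $H_f$ for all $f\in\cF$.
\item For each $e\in\cE_2$, some copula violates $\HC_e$ and no other CPIT hypothesis.
\end{enumerate}
The copulas in (ii) and (iii) can be chosen with a strictly positive polynomial density.
\end{theorem}

The two interpretations in Proposition~\ref{prop:KS} therefore differ by an order of magnitude: one needs $(d-1)(d-2)/2$ hypotheses and the other exactly $\lfloor(d-1)/2\rfloor$. The lower bounds rest on the following family.

\begin{example}\label{ex:fgm}
For $S\subseteq[d]$ with $|S|\ge3$, let $P^S$ be the copula with density
\[
1+\tfrac12\prod_{i\in S}(1-2u_i).
\]
Its margin on $v$ is the product copula unless $S\subseteq v$. In particular, its bivariate margins are product copulas. Induction over the trees gives $Y_e=(U_{a_e},U_{b_e})$ for all $e$, so the PVC is the product copula and $P^S$ is not simplified. The ratio $r_v$ is the displayed density if $S\subseteq v$, and it is one otherwise. By Lemma~\ref{lem:ratio},
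\begin{equation}\label{eq:PS}
P^S\text{ violates }H_e\quad\Longleftrightarrow\quad S\subseteq e\ \text{ and }\ S\not\subseteq D_e .
\end{equation}
\end{example}

\section{All relations between the hypotheses}\label{sec:all}

Theorem~\ref{th:min} leaves open which other sets of edges characterize the simplifying assumption and, more generally, which hypotheses follow from which. We first answer the quantitative version of this question.

\subsection{The attainable mutual informations}

Let $\cK$ be the polyhedral cone of all functions $\kappa:\cN\to[0,\infty)$ such that
\[
\kappa(v)=0\ \text{ if }|v|\le2,\qquad \kappa(w)\le\kappa(v)\ \text{ if }w\subseteq v .
\]
A \emph{checkerboard copula} is one whose density is constant on the cells of a finite grid.

\begin{theorem}[Attainable profiles and patterns]\label{th:cone}
Let $d\ge3$ and fix any R-vine.
\begin{enumerate}
\item The divergence profiles of the copulas with $\KL(P\,\|\,Q)<\infty$ are exactly the elements of $\cK$, and each is attained by a checkerboard copula. Hence the vectors $(I_e)_{e\in\cE_2}$ of these copulas are exactly the vectors $(\kappa(e)-\kappa(D_e))_{e\in\cE_2}$ with $\kappa\in\cK$.
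\item A subset of $\cE_2$ is the set of violated hypotheses $H_e$ of some copula if and only if it equals $\{e\in\cE_2:\kappa(e)>\kappa(D_e)\}$ for some $\kappa\in\cK$.
\item Every $\kappa\in\cK$ is a limit of profiles of checkerboard copulas with strictly positive density.
\end{enumerate}
\end{theorem}

For the four-dimensional D-vine, the attainable finite triples are those with
\[
\max(I_{123},I_{234})\le I_{1234}.
\]
So the hypothesis in the last tree fails whenever one in the second tree does. This accounts for the behavior observed in Example~1 of \cite{KS22}.

By \eqref{eq:KL}, some edge of the central chain has $I_e\ge\KL(P\,\|\,Q)/m$. Looking at all edges does not improve this guarantee. Indeed, the profile $\kappa(v)=\lfloor(|v|-1)/2\rfloor$, $v\ne\emptyset$, gives $\KL(P\,\|\,Q)=m$ and $I_e=1$ for every $e\in\cE_2$.

\subsection{Implications between the hypotheses}

For $\cF\subseteq\cE_2$, let $H_\cF$ be the statement that $H_f$ holds for all $f\in\cF$.

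\begin{definition}[Descent]
An $\cF$-descent from a vine set $v$ is a sequence $f_1,\dots,f_s\in\cF$, $s\ge1$, with
\[
v\subseteq f_1,\qquad D_{f_j}\subseteq f_{j+1}\quad(j=1,\dots,s-1).
\]
Its \emph{end} is the set $D_{f_s}$.
\end{definition}

\begin{theorem}[Complete list of implications]\label{th:imp}
Let $\cF\subseteq\cE_2$ and $e\in\cE_2$.
\begin{enumerate}
\item $H_\cF$ implies $H_e$ for all copulas if and only if some $\cF$-descent from $e$ has an end that is contained in $D_e$ or has at most two elements. In this case $I_e\le\sum_{f\in\cF}I_f$ whenever $\KL(P\,\|\,Q)<\infty$.
\item $H_\cF$ is equivalent to the simplifying assumption for all copulas if and only if some $\cF$-descent from $[d]$ has an end with at most two elements. In this case $\KL(P\,\|\,Q)\le\sum_{f\in\cF}I_f$.
\item Let $t>0$. If the condition in (i) fails, there is a copula with $H_\cF$ and $I_e=t$. There is also a sequence of copulas with strictly positive densities along which $\sum_{f\in\cF}I_f\to0$ and $I_e\to t$. If the condition in (ii) fails, the same holds with $\KL(P\,\|\,Q)$ in place of $I_e$.
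\end{enumerate}
\end{theorem}

Both conditions can be checked by a graph search on the $O(d^2)$ vine sets. The theorem also shows that there is no intermediate case. Either the mutual informations on $\cF$ bound the target with constant one, or they give no bound at all.

\subsection{Copulas with a positive density}

The PVC is often studied for densities that are positive almost everywhere, as in \cite{SK19}. In this class more sets of edges are sufficient, and the copulas of Example~\ref{ex:fgm} are the only obstruction.

\begin{theorem}[Characterizing sets for positive densities]\label{th:pos}
Let $\cF\subseteq\cE_2$. The following statements are equivalent.
\begin{enumerate}
\item Every copula that has an almost everywhere positive density and satisfies $H_\cF$ is simplified.
\item For every $S\subseteq[d]$ with $|S|\ge3$ there is an $f\in\cF$ with $S\subseteq f$ and $S\not\subseteq D_f$.
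\end{enumerate}
\end{theorem}

\begin{example}
In the six-dimensional D-vine, let $\cF=\{123456,\ 12345,\ 23456\}$. A set $S$ with $|S|\ge3$ contains $1$ or $6$, or else lies in $2345$ and contains $5$ or $2$. So condition (ii) of Theorem~\ref{th:pos} holds. On the other hand, every $D_f$ with $f\in\cF$ has at least three elements, so the condition of Theorem~\ref{th:imp}(ii) fails. An explicit counterexample has the density
\[
(1+\xi_2\xi_5)\,(1+\tfrac12\xi_2\xi_3\xi_4),\qquad \xi_i=\operatorname{sign}(u_i-\tfrac12).
\]
Its PVC has the density $1+\xi_2\xi_5$. Since $\xi_2=\xi_5$ almost surely, the ratio $r_{[6]}$ coincides with both $r_{234}$ and $r_{345}$, and $H_\cF$ holds.
\end{example}

By Theorem~\ref{th:imp}(iii), every implication that is gained through positivity is unstable: its premises can be arbitrarily close to true while its conclusion fails by a fixed amount. By Theorem~\ref{th:min}(ii), positivity does not lower the minimal number of hypotheses.

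\section{Testing the simplifying assumption along the central chain}\label{sec:test}

The nesting of the central chain also makes a Bonferroni correction unnecessary. Let $U^1,\dots,U^n$ be independent copies of $U\sim P$, and suppose that the functions $y_{e_k}$ are known. For fixed $k$, write $Y^t=y_{e_k}(U^t)$ and $Z^t=U^t_{D_{e_k}}$, and let $\hat F_Y$ and $\hat F_Z$ be their empirical distribution functions. For a permutation $\pi$ of $[n]$, define a Cram\'er--von Mises statistic of the type studied in \cite{KH09},
\[
T_k(\pi)=\int\Big(\frac1n\sum_{t=1}^n\one\{Y^{\pi(t)}\le y,\ Z^t\le z\}-\hat F_Y(y)\hat F_Z(z)\Big)^2\,dy\,dz ,
\]
where the integral is over the unit cube. With independent uniform variables $V_1,\dots,V_m$, independent of the data, put
\[
p_k=\frac{\#\{\pi:T_k(\pi)>T_k(\mathrm{id})\}+V_k\,\#\{\pi:T_k(\pi)=T_k(\mathrm{id})\}}{n!},
\qquad \Phi_n=-2\sum_{k=1}^m\log p_k .
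\]

\begin{proposition}\label{prop:test}
If $P$ is simplified, then $p_1,\dots,p_m$ are independent and uniform for every $n$, so that $\Phi_n\sim\chi^2(2m)$. If $P$ is not simplified, then $\Phi_n\to\infty$ almost surely.
\end{proposition}

The independence of nested statistics is familiar from tests of block independence in the normal model \cite[Chapter 9]{And03}. Theorem~\ref{th:min} makes it available here.

Two qualifications matter in practice. First, the margins and pair-copulas usually have to be estimated. Suppose that they are taken from an absolutely continuous simplified vine distribution $\hat F$ fitted to independent data. The test is exact for samples from $\hat F$. For samples from $F$, its rejection probability therefore differs from the nominal level by at most $\frac12\E\|F^{\otimes n}-\hat F^{\otimes n}\|$. This bound is useful only if the fitting sample is much larger than $n$.

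Second, the reduction requires tests of the full hypotheses $H_{e_k}$. Take $P^S$ with $S=123$ and the four-dimensional D-vine. Then $H_{1234}$ fails, but the two PPITs are independent given $U_{23}$. The constant conditional correlation test of \cite{KS22} should therefore not be restricted to the central chain.

\section{Conclusion}\label{sec:con}

The simplifying assumption is equivalent to $\lfloor(d-1)/2\rfloor$ independence hypotheses on PPITs, and not to fewer. Their mutual informations sum to the divergence between the copula and its PVC. For absolutely continuous copulas, all implications and all inequalities between the $(d-1)(d-2)/2$ hypotheses of \cite{KS22} come from the monotonicity of the divergence profile.

Within the smaller class of positive densities, we have found all sets of hypotheses that characterize the assumption and all stable implications. We have not determined which unstable implications between individual hypotheses hold in that class. Nor have we derived the null distribution of $\Phi_n$ when the PPITs are estimated from the sample that is being tested.

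\appendix
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}

\subsection{Proof of Lemma \ref{lem:ratio}}

(i) We show by induction on $|e|$ that the law $C_e$ of $Y_e$ is an absolutely continuous copula and that $P_e\ll Q_e$. For $|e|=2$ we have $C_e=P_e=Q_e$. Let $|e|\ge3$. The pair-copulas of the edges properly contained in $e$ are already defined, and they determine
\[
\mu_e:=\text{the probability measure with density }q_D\,g_{a|D}\,g_{b|D},\qquad \Psi(u):=(y_e(u),u_D).
\]
Under $\mu_e$, the variables $U_a$ and $U_b$ are conditionally independent given $U_D$, with continuous distribution functions $G_{a|D}$ and $G_{b|D}$. Hence $\Psi$ has the law $\lambda^2\otimes Q_D$ under $\mu_e$. The conditional quantile functions provide a measurable left inverse of $\Psi$, $\mu_e$-almost surely.

By the induction hypothesis, $q_Dg_{a|D}$ and $q_Dg_{b|D}$ are positive $P$-almost surely. Since $P_e\ll\lambda$, it follows that $P_e\ll\mu_e$, and so $C_e\ll\lambda^2$. Each component of $Y_e$ is the CPIT of one component of $Y_{e'}\sim C_{e'}$ with respect to the other, where $e'$ is $e\setminus a$ or $e\setminus b$. It is therefore uniform, and $C_e$ is a copula. As $Y_e$ has the density $c_e$, we have $c_e(Y_e)>0$ almost surely. Now \eqref{eq:fact} gives $P_e\ll Q_e$. The two statements about $r_v$ follow because $P_v=Q_v$ for $|v|\le2$ and because $P_w,Q_w$ are margins of $P_v,Q_v$.

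(ii) By \eqref{eq:fact}, $\Psi$ has the law $C_e\otimes Q_D$ under $Q_e$. Let $L$ be its law under $P_e$. Both $P_e$ and $Q_e$ are dominated by $\mu_e$, so $L$ has the density $r_e\circ\Psi^{-1}$ with respect to $C_e\otimes Q_D$. The margins of $L$ are $C_e$ and $P_D$. Thus $H_e$ means $L=C_e\otimes P_D$, and the latter measure has the density $r_D$. This proves (ii).

(iii) The invertibility of $\Psi$ and the chain rule, which is valid in $[0,\infty]$, give
\[
K(e)=\KL(L\,\|\,C_e\otimes Q_D)=\KL(L\,\|\,C_e\otimes P_D)+\KL(P_D\,\|\,Q_D)=I_e+K(D).\tag*{$\square$}
\]

\subsection{Proof of Theorem \ref{th:min}}

(i) Apply Lemma~\ref{lem:ratio}(iii) to $e_1,\dots,e_m$. Since $K(D_{e_m})=0$, this gives \eqref{eq:KL}. If $P$ is simplified, then $H_{e_1},\dots,H_{e_m}$ hold by Proposition~\ref{prop:KS}. If these hypotheses hold, then $P=Q$ by \eqref{eq:KL}. If $P=Q$, then all $r_v$ equal one. So all $H_e$ hold by Lemma~\ref{lem:ratio}(ii), and $P$ is simplified by Proposition~\ref{prop:KS}.

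(ii) Let $S_0$ be the set of variables that are not a conditioned variable of any $f\in\cF$. If $|\cF|<m$, then $|S_0|\ge d-2(m-1)\ge3$. Under $P^{S_0}$, the conditioned variables of any $f\in\cF$ are independent of each other and jointly independent of all remaining variables. They coincide with their PPITs and their CPITs, so $H_f$ and $\HC_f$ hold.

Now let $d$ be even and $|\cF|=m=(d-2)/2$. Suppose that every $P^S$ violates $H_\cF$. We show that $\cF$ is the central chain. By the preceding argument $|S_0|\le2$, so the conditioned pairs of the edges in $\cF$ are pairwise disjoint. Assume that $e_1,\dots,e_{k-1}\in\cF$, where $1\le k\le m$. By \eqref{eq:PS} with $S=e_k$, some $f\in\cF$ satisfies $e_k\subseteq f$ and $e_k\not\subseteq D_f$. The second property excludes $f\in\{e_1,\dots,e_{k-1}\}$. The conditioned pairs of these $k-1$ edges cover $[d]\setminus e_k$, so $a_f,b_f\in e_k$. By (V2), $e_k$ cannot be properly contained in $f$. Hence $e_k=f\in\cF$.

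(iii) Take $P^S$ with $S=e$. The CPITs of the edge $e$ are $U_a$ and $U_b$, and they are not jointly independent of $U_D$. Let $e'\ne e$ be another edge in $\cE_2$. If $e\not\subseteq e'$, the components of $U_{e'}$ are independent. If $e\subsetneq e'$, then by (V2) one conditioned variable of $e'$ lies outside $S$ and is independent of all other variables. In both cases the conditional copula of $e'$ is the product copula, so $\HC_{e'}$ holds. \hfill$\square$

\subsection{Proof of Theorem \ref{th:cone}}

\paragraph{Proof of (i).}
Marginalization does not increase the Kullback--Leibler divergence, so every finite profile belongs to $\cK$. The statement on $(I_e)$ follows from the statement on profiles by Lemma~\ref{lem:ratio}(iii).

Conversely, let $\kappa\in\cK$. The product copula has the profile $0$, so assume $\kappa\neq0$. Decomposing $\kappa$ into level sets, and repeating a level set if necessary, we can write
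\[
\kappa=\sum_{l=1}^N t_l\,\one_{\cA_l},\qquad 0<t_l<\log2 .
\]
Here each $\cA_l\subseteq\cN$ is nonempty, is closed under passing to larger vine sets, and has only members with at least three elements. Let $\cM_l$ be the family of all subsets of $[d]$ that contain no member of $\cA_l$. It is closed under taking subsets, contains all sets with at most two elements, and does not contain $[d]$. A vine set belongs to $\cM_l$ if and only if it does not belong to $\cA_l$.

\emph{Step 1: a simplified copula $Q$.}
Take independent fair bits $\beta_{l,M}\in\{0,1\}$ for $l\le N$ and $M\in\cM_l$. The bits with first index $l$ form \emph{group} $l$. Variable $i$ \emph{holds} $\beta_{l,M}$ if $i\notin M$, and a set of variables holds a bit if one of its elements does. Every bit is held by some variable. A set $T\subseteq[d]$ fails to hold $\beta_{l,M}$ exactly when $T\subseteq M$. Therefore
\begin{equation}\label{eq:hold}
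T\text{ holds all bits of group }l\quad\Longleftrightarrow\quad T\notin\cM_l .
\end{equation}
List the bits held by $i$ in a fixed order as $\beta^i_1,\dots,\beta^i_{n_i}$. With further independent variables $W_1,\dots,W_d$, uniform on $(0,1)$, set
\[
U_i=\sum_{j=1}^{n_i}2^{-j}\beta^i_j+2^{-n_i}W_i .
\]
The law $Q$ of $U$ is a checkerboard copula. Observing $U_T$ is the same as observing $W_T$ and the bits held by $T$.

Let $x\notin D$ and condition on $U_D$. This fixes those binary digits of $U_x$ that are held by $D$. The other bits of $x$ remain independent and fair, and $W_x$ remains uniform and independent of them. Deleting the fixed digits is an increasing map on the set of possible values of $U_x$, and the result is conditionally uniform. It is therefore the CPIT $U_{x|D}$.

Consequently, the two CPITs of an edge $e$ are fixed functions of $W_a$, $W_b$ and the bits held by $\{a,b\}$ but not by $D$. These variables are jointly independent of $U_D$. So $Q$ is simplified, and it equals its own PVC by Theorem~\ref{th:min}(i). Let $C_e$ and $y_e$ be the pair-copulas and transforms of this PVC. Then $y_e(U)$ is $Q$-almost surely the pair of CPITs just described.

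\emph{Step 2: a copula $P$ with PVC $Q$.}
The function
\[
\varphi(\theta)=\tfrac{1+\theta}{2}\log(1+\theta)+\tfrac{1-\theta}{2}\log(1-\theta)
\]
maps $(0,1)$ onto $(0,\log2)$. Choose $\theta_l$ with $\varphi(\theta_l)=t_l$. Let $\sigma_l=\prod_{M\in\cM_l}(-1)^{\beta_{l,M}}$, which is a function of $U$, and define $P$ by
\[
\frac{dP}{dQ}=\prod_{l=1}^N(1+\theta_l\sigma_l).
\]
The groups are independent under $Q$, and $\sigma_l$ has conditional mean zero given any proper subset of group $l$. By \eqref{eq:hold}, we obtain for every $T\subseteq[d]$
\begin{equation}\label{eq:cond}
\E_Q\Big[\frac{dP}{dQ}\,\Big|\,U_T\Big]=\prod_{l:\,T\notin\cM_l}(1+\theta_l\sigma_l).
\end{equation}
For $|T|\le2$ the product is empty. Hence $P$ is a checkerboard copula, and $(U_a,U_b)$ has the same law under $P$ and $Q$ for all $a,b$. By Step~1, $y_e(U)$ is $Q$-almost surely, and thus $P$-almost surely, a function of $(U_{a_e},U_{b_e})$. So its law under $P$ is $C_e$. Induction over the trees shows that $Q$ is the PVC of $P$.

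\emph{Step 3: the profile.}
For $v\in\cN$, equation \eqref{eq:cond} reads $r_v=\prod_{l:\,v\in\cA_l}(1+\theta_l\sigma_l)$. Under $P$, the sign $\sigma_l$ equals $\pm1$ with probability $(1\pm\theta_l)/2$. Thus
\[
K(v)=\E_P\log r_v=\sum_{l:\,v\in\cA_l}\varphi(\theta_l)=\kappa(v).
\]

\paragraph{Proof of (ii).}
Every set of the stated form occurs by (i). For the converse, $K$ may be infinite, so we use
\[
J(v)=1-\E_Q\sqrt{r_v}\in[0,1].
\]
We have $J(v)=0$ if and only if $r_v=1$. For $w\subseteq v$, Lemma~\ref{lem:ratio}(i) and the conditional Jensen inequality give $J(w)\le J(v)$. By strict concavity, equality holds if and only if $r_v=r_w$ $Q$-almost surely. With Lemma~\ref{lem:ratio}(ii), every copula therefore satisfies
\begin{equation}\label{eq:J}
J\in\cK,\qquad\text{and}\qquad H_e\iff J(e)=J(D_e).
\end{equation}

\paragraph{Proof of (iii).}
We need that the PVC is continuous in total variation. Continuity in other modes of convergence, and its failure in the uniform metric, are studied in \cite{MFT21}.

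\begin{lemma}\label{lem:cont}
Let $P^n$ and $P$ be copulas with $\|P^n-P\|\to0$. Then their PVCs and pair-copulas satisfy $\|Q^n_e-Q_e\|\to0$ and $\|C^n_e-C_e\|\to0$ for every edge $e$.
\end{lemma}

\begin{proof}
We use induction on $|e|$, the case $|e|=2$ being trivial. Let $|e|\ge3$. Define $\mu=\mu_e$ and $\Psi$ as in the proof of Lemma~\ref{lem:ratio}, and let $\mu^n$ and $\Psi^n$ be their analogues for $P^n$. For $x\in\{a,b\}$, the induction hypothesis and \eqref{eq:fact} give
\[
\iint|g^n_{x|D}-g_{x|D}|\,du_x\,dQ_D\le\|Q^n_{D\cup x}-Q_{D\cup x}\|+\|Q^n_D-Q_D\|\to0 .
\]
It follows that $\|\mu^n-\mu\|\to0$ and that $\Psi^n\to\Psi$ in $\mu$-probability. Write $\gamma\cdot\nu$ for the measure with density $\gamma$ with respect to $\nu$. For every continuous function $\gamma$ on the unit cube we obtain
\begin{equation}\label{eq:gamma}
\|\gamma(\Psi^n)\cdot\mu^n-\gamma(\Psi)\cdot\mu\|\to0 .
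\end{equation}

Since $P_e\ll\mu$ and $\Psi$ is almost surely invertible, $P_e=\gamma_0(\Psi)\cdot\mu$ for some $\gamma_0\in L^1(\lambda^2\otimes Q_D)$. Given $\varepsilon>0$, choose a continuous $\gamma$ within $\varepsilon$ of $\gamma_0$ in this space. By \eqref{eq:gamma},
\[
\limsup_n\|P^n_e-\gamma(\Psi^n)\cdot\mu^n\|\le\varepsilon .
\]
Taking images under $\Psi^n$ does not increase this norm. The image of $\gamma(\Psi^n)\cdot\mu^n$ is $\gamma\cdot(\lambda^2\otimes Q^n_D)$. It converges to $\gamma\cdot(\lambda^2\otimes Q_D)$, which is within $\varepsilon$ of the law of $\Psi$ under $P_e$. Projecting on the first two coordinates gives $\limsup_n\|C^n_e-C_e\|\le2\varepsilon$. Hence $\|C_e^n-C_e\|\to0$.

Finally, choose a continuous $\gamma$ on $[0,1]^2$ within $\varepsilon$ of $c_e$ in $L^1$. By \eqref{eq:fact}, $Q^n_e=c^n_e(y^n_e)\cdot\mu^n$, and $y^n_e$ is uniform under $\mu^n$. Therefore
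\[
\|Q^n_e-\gamma(y^n_e)\cdot\mu^n\|=\int|c^n_e-\gamma|\,d\lambda^2 ,
\]
and likewise without the index $n$. Now \eqref{eq:gamma} gives $\limsup_n\|Q^n_e-Q_e\|\le2\varepsilon$.
\end{proof}

Let $P$ be a checkerboard copula with profile $\kappa$, and set $P^n=(1-1/n)P+\lambda/n$. These are checkerboard copulas with strictly positive, uniformly bounded densities. Let $K^n$ be their profiles. Lemma~\ref{lem:cont} and the joint lower semicontinuity of the Kullback--Leibler divergence give $\liminf_nK^n(v)\ge\kappa(v)$.

For the reverse inequality, recall that $\log q_v=\sum_{e\subseteq v}\log c_e(y_e)$ and that $Y_e$ has the density $c_e$. The negative part of $c_e\log c_e$ is bounded. So any copula with a bounded density satisfies
\[
K(v)=\int p_v\log p_v-\sum_{e\subseteq v}\int c_e\log c_e .
\]
Along $P^n$, the first integral converges by bounded convergence. Lemma~\ref{lem:cont} and Fatou's lemma give $\liminf_n\int c^n_e\log c^n_e\ge\int c_e\log c_e$. Hence $\limsup_nK^n(v)\le\kappa(v)$. \hfill$\square$

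\subsection{Proof of Theorem \ref{th:imp}}

Let $f_1,\dots,f_s$ be an $\cF$-descent from $v$. By cutting out loops, we may assume that its edges are distinct without changing its end. For $\kappa\in\cK$, monotonicity gives $\kappa(v)\le\kappa(f_1)$ and $\kappa(D_{f_j})\le\kappa(f_{j+1})$. Therefore
\begin{equation}\label{eq:tele}
\kappa(v)\le\kappa(D_{f_s})+\sum_{j=1}^s\big(\kappa(f_j)-\kappa(D_{f_j})\big).
\end{equation}

Under the condition in (i), take $v=e$ and note that $\kappa(D_{f_s})\le\kappa(D_e)$. The choice $\kappa=J$ and \eqref{eq:J} show that $H_\cF$ implies $H_e$. If $K$ is finite, the choice $\kappa=K$ gives the stated inequality.

Under the condition in (ii), Lemma~\ref{lem:ratio}(iii) and monotonicity give, in $[0,\infty]$,
\[
K([d])\le I_{f_1}+K(D_{f_1})\le\dots\le\sum_{j=1}^sI_{f_j}+K(D_{f_s})=\sum_{j=1}^sI_{f_j}.
\]
So $H_\cF$ implies $P=Q$, which is the simplifying assumption. The converse implication is part of Proposition~\ref{prop:KS}.

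It remains to prove (iii), which also gives the necessity of the two conditions. Let $v=e$ if the condition in (i) fails, and $v=[d]$ if the one in (ii) fails. Let $\cA$ consist of the vine sets that contain $v$ or the end of an $\cF$-descent from $v$. In both cases all these ends have at least three elements, so $\kappa=t\one_\cA$ belongs to $\cK$.

If $f\in\cF\cap\cA$, then $f$ starts or extends an $\cF$-descent from $v$, and so $D_f\in\cA$. If $f\in\cF\setminus\cA$, then $D_f\notin\cA$. Hence $\kappa(f)=\kappa(D_f)$ for all $f\in\cF$. Moreover, $\kappa(v)=t$. In the first case $D_e$ contains neither $e$ nor the end of an $\cF$-descent from $e$, so $\kappa(D_e)=0$. Parts (i) and (iii) of Theorem~\ref{th:cone} now provide the required copulas. \hfill$\square$

\subsection{Proof of Theorem \ref{th:pos}}

If (ii) fails for a set $S$, then $P^S$ satisfies $H_\cF$ by \eqref{eq:PS}, so (i) fails. For the converse we need a combinatorial fact.

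\begin{lemma}\label{lem:meet}
If a vine set $w$ is contained in an edge $f$, then $w\cap D_f$ is a vine set.
\end{lemma}

\begin{proof}
It suffices to show that $w\setminus x$ is a vine set for each conditioned variable $x$ of $f$, and to apply this twice. We use induction on $|f|$ and let $x=a_f$. The claim is clear if $x\notin w$ or $w=\{x\}$, and it follows from (V1) if $w=f$. Otherwise $|f|\ge3$ and $w\subseteq f\setminus b_f$ by (V2). By (V1), $x$ is a conditioned variable of the smaller edge $f\setminus b_f$, so the induction hypothesis applies.
\end{proof}

Assume (ii), and let $P$ have an almost everywhere positive density and satisfy $H_\cF$. Since $\lambda\ll P\ll Q\ll\lambda$, the three measures have the same null sets. Call $T\subseteq[d]$ a \emph{carrier} if $r=r_{[d]}$ is almost everywhere equal to a function of $u_T$.

The intersection of two carriers $T$ and $T'$ is a carrier. Indeed, the bounded function $\rho=r/(1+r)$ satisfies, by Fubini's theorem,
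\[
\rho=\E_\lambda\big[\E_\lambda[\rho\mid U_T]\bigm|U_{T'}\big]=\E_\lambda[\rho\mid U_{T\cap T'}].
\]
Furthermore, if a vine set $v$ is a carrier, then $r_v=\E_Q[r\mid U_v]=r$.

Let $w$ be a smallest vine set that is a carrier. It exists because $[d]$ is one. Suppose that $|w|\ge3$, and choose $f\in\cF$ with $w\subseteq f$ and $w\not\subseteq D_f$. Then $f$ is a carrier, and $H_f$ gives $r=r_f=r_{D_f}$. So $D_f$ is a carrier, and hence so is $w\cap D_f$. By Lemma~\ref{lem:meet} this is a vine set, and it is smaller than $w$, a contradiction. Therefore $|w|\le2$ and $r=r_w=1$. By Theorem~\ref{th:min}(i), $P$ is simplified. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:test}}

Let $P$ be simplified and fix $k$. By $H_{e_k}$, the variables $Y^1,\dots,Y^n$ are exchangeable given $Z^1,\dots,Z^n$. So the randomized permutation p-value $p_k$ is uniform given $Z^1,\dots,Z^n$ and $V_{k+1},\dots,V_m$. Since $e_j\subseteq D_{e_k}$ for $j>k$, the p-values $p_{k+1},\dots,p_m$ are functions of these conditioning variables. Thus $p_1,\dots,p_m$ are independent and uniform, and $\Phi_n\sim\chi^2(2m)$.

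Let $P$ be non-simplified. By Theorem~\ref{th:min}, some $H_{e_k}$ fails. The joint distribution function of $(Y^1,Z^1)$ and the product of its two margins are continuous and differ somewhere. By the Glivenko--Cantelli theorem, $T_k(\mathrm{id})$ converges almost surely to a positive constant.

Given the data, let $\pi$ be a uniformly random permutation. The sum in the definition of $T_k(\pi)$ is then hypergeometric, with mean $n\hat F_Y(y)\hat F_Z(z)$ and variance at most $n/4$. Hence the average of $T_k(\pi)$ over $\pi$ is at most $1/(4n)$. Markov's inequality gives
\[
p_k\le\frac{1}{4n\,T_k(\mathrm{id})}\to0\quad\text{almost surely}.
\]
Since $\Phi_n\ge-2\log p_k$, the claim follows. \hfill$\square$

\end{document}
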